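\documentclass{amsart}
\usepackage{amssymb}

\title[Embeddings without boundary regularity]{Embedding Bordered Riemann
Surfaces Properly into $\CC^2$ without Boundary Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\begin{abstract}
Let $\phi$ be an injective holomorphic immersion of the interior $M$ of a
compact bordered Riemann surface into $\CC^2$. We show that $\phi$ is a limit
of embeddings of $\overline M$, and hence of proper embeddings of $M$, if the
complex lines meeting $\phi(M)$ in a nonempty finite set have positive
measure. Nothing is assumed about the growth or the boundary values of $\phi$.
In particular, every bordered Riemann surface of finite area in $\CC^2$ embeds
properly into $\CC^2$.
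\end{abstract}

\maketitle

\section{Introduction, Main Results and Notation}

A \emph{bordered Riemann surface} $M$ is here the interior of a compact
connected Riemann surface $\overline M$ with nonempty boundary. It is an open
case of a classical problem \cite{BN} whether every such $M$ embeds properly
and holomorphically into $\CC^2$. Following \cite{CF,W}, the problem is usually
divided into two steps:

\smallskip
(a) Show that a surface which lies in $\CC^2$ in a good enough way can be
re-embedded properly.

(b) Place the given surface in $\CC^2$ in this way.
\smallskip

Wold \cite{W} carried out (a) when $\overline M$ is smoothly embedded and every
boundary curve has an exposed point, that is, a point where a vertical line
meets the surface transversally and which is its only intersection with the
surface. Forstneri\v c and Wold removed the need for exposed points
\cite[Corollary 1.2]{FW}:

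\begin{theoremA}
Every $\mathcal C^1$ embedding $\overline M\to\CC^2$ that is holomorphic in $M$
can be approximated, uniformly on compact subsets of $M$, by proper holomorphic
embeddings $M\to\CC^2$.
\end{theoremA}

Later work, such as \cite{FW2,AF}, adds interpolation and certain infinitely
connected domains, but still starts from an embedded closure. The proofs need
this, since they perturb the map and then push the boundary curves to infinity.
An injective immersion of the open surface is a much less stable object. It may
be unbounded, its image may be dense, and arbitrarily small perturbations may
create double points.

We replace the assumption on the closure by an assumption that only counts
intersections with lines. Throughout the paper, $M$ is a bordered Riemann
surface and
$$
\phi=(f,g)\colon M\to\CC^2
$$
is an injective holomorphic immersion, defined only on the open surface.

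\begin{theorem}\label{main}
Assume that the two sets
$$
\{c\in\CC;\ 0<\#f^{-1}(c)<\infty\},\qquad \{b\in\CC;\ \#g^{-1}(b)<\infty\}
$$
have positive area. Then $\phi$ can be approximated, uniformly on compact
subsets of $M$, both by holomorphic embeddings of $\overline M$ and by proper
holomorphic embeddings of $M$.
\end{theorem}

\begin{theorem}\label{area}
The same conclusion holds if the complex lines that meet $\phi(M)$ in a
nonempty finite set form a set of positive measure. In particular, it holds if
$\phi(M)$ has finite area in the Euclidean or in the Fubini--Study metric.
\end{theorem}

The maps in Theorem A have finite area. So does every $\phi$ that is H\"older
continuous with exponent greater than $1/2$, whether or not its boundary values
are injective. Theorem \ref{area} also covers every bordered domain in a smooth
affine algebraic plane curve, however wild or unbounded it is.

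For bounded maps the lines may be replaced by other curves. The \emph{cluster
set} of $\phi$ consists of the limits of $\phi(p_j)$ along sequences that leave
every compact subset of $M$.

\begin{theorem}\label{bounded}
Let $\phi$ be bounded, let $X$ be the closure of $\phi(M)$, and let $V$ be the
cluster set. The conclusion of Theorem \ref{main} holds in each of the
following cases:

(i) For some function $P$ holomorphic near $X$, the fibres of $P\circ\phi$ are
nonempty and finite over a set of positive area.

(ii) The two-dimensional Hausdorff measure of $V$ is zero.

(iii) Some algebraic curve meets $\phi(M)$ but not $V$.

(iv) $X$ is polynomially convex and $X\neq V$.
\end{theorem}

Our last result is closer to the original hypothesis of \cite{W}. It asks for
one exposed point in all, and nothing of $g$.

\begin{theorem}\label{exposed}
Assume that $f$ extends to an injective holomorphic function on a neighbourhood
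$U$ of one point of $\partial M$, and that $f(U\setminus M)\cap
f(M)=\emptyset$. Then the conclusion of Theorem \ref{main} holds.
\end{theorem}

By Schwarz reflection, this applies if $|f|<1$ on $M$ and $|f|\to1$ along some
boundary arc.

These results fall short of the statement one would like best, namely that
every $\phi$ is a limit of proper embeddings. By Theorem \ref{area}, a
counterexample would meet almost every line in an empty or infinite set. We
cannot exclude this, even for bounded $\phi$. We do not treat punctures or
infinite topology, and step (b) remains open. What we show is that in (b) it is
enough to embed the open surface with finite area, and that this is possible
exactly when the closure embeds.

The proof of Theorem \ref{main} weighs a gain against a loss. Schiffer's
interior variation \cite{SS}, performed in discs of radius $\delta$, enlarges
$M$ by an amount of order $\delta^2$. Near the boundary it has to be realized
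by a map of the ambient space, and this works only after a certain set has been
cut away. For generic choices the cut costs only $o(\delta^2)$. That the cost
of a cut is measured by an area is due to Rohde and Wong \cite{RW}. That a gain
in one place pays for a small loss along the whole boundary is known from the
theory of conformal embeddings \cite{KPT}. We also use a one-dimensional case
of Forstneri\v c's splitting lemma \cite{F2}. We prove the versions that we
need. Theorem A supplies the final passage to proper embeddings.

We regard $\overline M$ as a subset of an open Riemann surface $S$, obtained by
attaching an annulus along each boundary curve. Near each boundary curve we fix
an annular coordinate $z$ in which $M$ is given by $|z|<1$. Inequalities in
$|z|$ refer to all boundary curves at once. For $r$ near $1$ we let $M_r$ be
the compact set $S\setminus\{|z|>r\}$. The area $|E|$ of a set $E\subset S$ is
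taken with respect to a smooth area form $dA$ that is Euclidean in the
coordinates $z$. We write $\triangle$ for the unit disc and $\triangle_r$ for
the disc of radius $r$ about $0$.

We call $\phi$ \emph{approximable} if it is a locally uniform limit on $M$ of
maps that are holomorphic near $\overline M$ and embed $\overline M$. By
Theorem A, it suffices in all four theorems to prove that $\phi$ is
approximable.

\section{Schiffer Variations and Embeddings of the Closure}

We shall find embeddings of $\overline M$ of the form $\Phi\circ\psi$. The map
$\psi$ pushes $\overline M$ into $M$ and is holomorphic outside a few small
discs. The map $\Phi$ is a perturbation of $\phi$ that makes the composition
holomorphic. In this section we give three conditions under which this can be
done without creating double points.

Let $\Pi=(F,G)\colon M\to\CC^2$ be holomorphic, with nonconstant components,
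and assume that
\begin{equation}\label{lip}
\|\Pi(p)-\Pi(q)\|\le C\|\phi(p)-\phi(q)\|,\qquad p,q\in M.
\end{equation}
For Theorem \ref{main} we shall take $\Pi=\phi$. A \emph{grid} consists of
points $a_1,\dots,a_k\in M$ and numbers $b_1,\dots,b_l$ with the following
properties. The numbers $c_i=F(a_i)$ are distinct regular values of $F$. The
$b_j$ are distinct regular (possibly omitted) values of $G$. The fibres
$F^{-1}(c_i)$ and $G^{-1}(b_j)$ are finite and pairwise disjoint.

Let $Z$ be the union of these fibres. Near a point of $Z$ we use the coordinate
$t=F-c_i$ or $t=G-b_j$. For $(x,y)\in\CC^2$ put
$$
\xi=\min_i|x-c_i|,\quad \eta=\min_j|y-b_j|,\quad d=\min\{\xi,\eta\},\quad
\Lambda=\max\{d^{-1},(\xi\eta d)^{-1/2}\}.
$$
By composing with $\Pi$ we also regard these as functions on $M$.

\smallskip
\emph{Condition 1}: There is a meromorphic vector field $v$ near $\overline M$
that points strictly into $M$ along $\partial M$, and whose poles are simple
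and lie among the $a_i$.

\smallskip
\emph{Condition 2}: The residues of $(h\circ\Pi)\,dt$ at the points of $Z$ can
be prescribed arbitrarily by a choice of the coefficients in
\begin{equation}\label{h}
h(x,y)=\sum_{i,j}\frac{e_{ij}}{(x-c_i)(y-b_j)}.
\end{equation}

\emph{Condition 3}: For some small $\kappa>0$ the collar
$A=\{1-4\kappa\le|z|<1\}$ misses $Z$, and
$$
|\{p\in A;\ \Lambda(p)>\lambda\}|=o(\lambda^{-2})\quad\text{as }
\lambda\to\infty.
$$

\begin{theorem}\label{general}
If some grid satisfies Conditions 1--3, then $\phi$ is approximable.
\end{theorem}

In the rest of this section $\delta>0$ is small, the symbols $O$ and $o$ refer
to $\delta\to0$, and constants do not depend on $\delta$. The set to be cut
away is
$$
E=\{p\in A;\ \Lambda(p)\ge 1/(10\delta)\}.
$$
It is closed in $M$. Since $\Lambda$ is bounded on compact subsets of $A$, the
set $E$ misses any given compact subset of $M$ when $\delta$ is small. In
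particular we may assume that it misses $L=M_{1-\kappa/2}$. In the first lemma
we identify each component of $A$ with an annulus in $\triangle$.

\begin{lemma}\label{cut}
There are numbers $\tau=\tau(\delta)>0$ with $\tau=o(\delta^2)$ and, for each
boundary curve, an injective holomorphic map
$\chi\colon\triangle\to\triangle\setminus E$ with $|\chi(z)-z|\le
C\tau/(1-|z|)$.
\end{lemma}

\begin{proof}
On $A$ the function $\Lambda$ is the maximum of the functions
$$
|F-c_i|^{-1},\quad |G-b_j|^{-1},\quad |F-c_i|^{-1}|G-b_j|^{-1/2},\quad
|F-c_i|^{-1/2}|G-b_j|^{-1},
$$
so it is subharmonic. Hence $m=\max\{20\delta\Lambda-1,0\}$ is subharmonic, and
$m\geq1$ on $E$. By Condition 3,
$$
\tau:=\delta^3+\int_A m\,dA
=\delta^3+20\delta\int_{1/(20\delta)}^\infty|A\cap\{\Lambda>\lambda\}|\,
d\lambda=o(\delta^2).
$$
Integrating over the component of $A$ in question, define
$$
u(z)=11\int\frac{w/|w|+z}{w/|w|-z}\,m(w)\,dA(w),\qquad z\in\triangle.
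$$
Then $\operatorname{Re}u\ge0$ and $|u(z)|\le22\tau/(1-|z|)$.

Let $z\in E$ and $\rho=1-|z|$. If $|w-z|<\rho/2$, then $|w/|w|-z|\le2\rho$, so
the real part of the kernel is at least $1/(4\rho)$. The integral of $m$ over
this disc is at least $\pi\rho^2/4$. Therefore
$\operatorname{Re}u(z)\ge2\rho\ge-\log|z|$, that is, $|ze^{u(z)}|\ge1$ on $E$.

By Rouch\'e's theorem, for each $\zeta\in\triangle$ the equation $z=\zeta
e^{-u(z)}$ has exactly one root $z=\chi(\zeta)$ in $\triangle$, and this root
is simple. Thus $\chi$ is holomorphic. Since $\zeta=\chi e^{u(\chi)}$, it is
injective and misses $E$. Finally $|\chi(\zeta)|\le|\zeta|$, and so
$|\chi(\zeta)-\zeta|\le|u(\chi(\zeta))|\le22\tau/(1-|\zeta|)$.
\end{proof}

\begin{lemma}\label{push}
For small $\delta$ there is a smooth embedding $\psi$ of a neighbourhood of
$\overline M$ into $M\setminus E$ such that:

(i) $\psi$ is holomorphic outside the discs $\{|t|\le2\delta\}$ about the
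points $a_i$;

(ii) on each compact subset of $M$, the map $\psi$ differs from the identity by
$o(\delta)$, and its first derivatives differ from those of the identity by
$o(1)$.
\end{lemma}

\begin{proof}
We first glue the maps $\chi$ to a map close to the identity. Fix a holomorphic
vector field without zeros on $S$, and let $p\oplus w$ denote its flow from $p$
for a small complex time $w$. Let $V_1$ be the interior of $M_{1-\kappa}$, let
$V_2=\{1-3\kappa<|z|<1+\kappa\}$, and let $W=V_1\cap V_2$. On a fixed
neighbourhood of $\overline W$ we have $\chi(p)=p\oplus\gamma(p)$, where
$\gamma$ is holomorphic and $\gamma$, $d\gamma$ are $O(\tau)$.

A cut-off function and a Cauchy kernel on $S$ give bounded linear operators
$T_i\colon H^\infty(W)\to H^\infty(V_i)$ with $T_1u-T_2u=u$ on $W$. The map
$$
u\mapsto\big(p\mapsto\gamma(p\oplus T_2u(p))\big)
$$
is a contraction of a ball of radius $O(\tau)$ in $H^\infty(W)$. If $u$ is its
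fixed point and $u_i=T_iu$, then $u_i=O(\tau)$ and
$$
p\oplus u_1(p)=\chi(p\oplus u_2(p)),\qquad p\in W.
$$
Let $M'$ be the interior of $M_{1-C_1\tau}$, with $C_1$ so large that $p\oplus
u_2(p)\in M$ for $p\in M'\cap V_2$. The two sides of the last identity define a
holomorphic map $\alpha\colon M'\to M\setminus E$. It is within $O(\tau)$ of
the identity on compact subsets of $M$.

We check that $\alpha$ is injective. By the Cauchy estimates, the left side is
injective on $M_{1-3\kappa/2}$, and the right side is injective on
$M'\cap\{|z|\ge1-5\kappa/2\}$. Further, $\alpha$ maps $M_{1-5\kappa/2}$ into
$M_{1-2\kappa}$. It maps $M'\setminus M_{1-3\kappa/2}$ outside $M_{1-2\kappa}$,
because $\chi$ is injective and $\chi(\triangle_{1-7\kappa/4})$ contains the
closure of $\triangle_{1-2\kappa}$. This accounts for all pairs of points.

Next multiply the field $v$ of Condition 1, near each $a_i$, by a smooth
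function of $|t|/\delta$ that vanishes for $|t|\le\delta/2$ and equals $1$ for
$|t|\ge\delta$. As the poles are simple, the resulting field is
$O(\delta^{-1})$ and its first derivatives are $O(\delta^{-2})$. Let $\beta$ be
its flow for the real time $C_2\tau$. Then $\beta$ differs from the identity by
$O(\tau/\delta)=o(\delta)$, and its first derivatives differ from those of the
identity by $O(\tau/\delta^2)=o(1)$. It is holomorphic outside the discs
$\{|t|\le2\delta\}$. Since $v$ points strictly inwards, $\beta(\overline
M)\subset M'$ if $C_2$ is large enough. Take $\psi=\alpha\circ\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We begin with a Cauchy kernel. Fix $\nu\le k$ and replace $c_\nu$ by $c_\nu+s$
in \eqref{h}, with $s$ small. The points of $Z$ over $c_\nu$ move
holomorphically with $s$, and no new points of the fibre appear near $L$. The
linear map from the coefficients to the residues at the moved points depends
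holomorphically on $s$. By Condition 2 it has a holomorphic right inverse near
$s=0$.

We thus obtain functions $h_\nu(x,y,s)$ of the modified form \eqref{h}, with
coefficients holomorphic in $s$, and with the following property. The function
$H_\nu(p,s)=h_\nu(\Pi(p),s)$ is holomorphic for $p$ near $L$ and $s$ near $0$,
except for $p$ near $a_\nu$, where $H_\nu-1/(t-s)$ is holomorphic.

For $\omega=(\omega_\nu)$ with $\omega_\nu\in L^2(\triangle_{3\delta},\CC^2)$,
put
$$
\Phi(p)=\phi(p)+\frac1\pi\sum_\nu\int_{\triangle_{3\delta}}
H_\nu(p,s)\,\omega_\nu(s)\,dA(s),\qquad p\in M\setminus E.
$$
Since $d>10\delta$ on $A\setminus E$, the map $\Phi$ is holomorphic outside the
discs $\{|t|\le3\delta\}$ about the $a_\nu$. Near $a_\nu$ it is of class
$W^{1,2}$, and
$$
\frac{\partial\Phi}{\partial\bar t}=\omega_\nu,\qquad
\frac{\partial\Phi}{\partial t}=\phi'+\mathcal B\omega_\nu+R_\nu\omega.
$$
Here $\mathcal B$ is the Beurling transform, an isometry of $L^2$, and $R_\nu$
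is linear with $\|R_\nu\omega\|_\infty\le C\|\omega\|_{L^1}\le
C'\delta\|\omega\|_{L^2}$.

Let $\psi$ be given by Lemma \ref{push}, and let $\mu_\nu$ be the Beltrami
coefficient of $\psi^{-1}$ near $a_\nu$. It is supported in
$\triangle_{3\delta}$, and $\|\mu_\nu\|_\infty=o(1)$. A Neumann series
therefore solves the system
$$
\omega_\nu=\mu_\nu\,(\phi'+\mathcal B\omega_\nu+R_\nu\omega),\qquad
\nu=1,\dots,k,
$$
with $\|\omega\|_{L^2}=o(\delta)$, and hence $\|\omega\|_{L^1}=o(\delta^2)$.
Now $\Phi$ and $\psi^{-1}$ satisfy the same Beltrami equation. By Weyl's lemma,
$\tilde\phi=\Phi\circ\psi$ is holomorphic near $\overline M$.

Where $d\ge4\delta$ we have $\Phi=\phi+\theta\circ\Pi$, with
$\theta=\frac1\pi\sum_\nu\int h_\nu(\cdot,s)\omega_\nu(s)\,dA(s)$. This map is
holomorphic on $\{d>3\delta\}\subset\CC^2$, and
\begin{equation}\label{theta}
\|\theta\|\le o(\delta^2)/(\xi\eta)\quad\text{on }\{d\ge4\delta\}.
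\end{equation}
It follows that $\tilde\phi\to\phi$ uniformly on $\partial M_r$ for each $r<1$
near $1$, and by the maximum principle on $M_r$. So $\tilde\phi$ embeds any
given compact subset of $M$ when $\delta$ is small. By Lemma \ref{push},
$\psi^{-1}(L)$ lies in a fixed compact subset of $M$. Hence $\tilde\phi$ is an
injective immersion on $\psi^{-1}(L)$, and $\Phi$ is injective on $L$.

It remains to deal with the boundary. Let $M^*$ be the set of points of
$M\setminus E$ with $d\ge8\delta$. There is a constant $c>0$ with
\begin{equation}\label{low}
\xi\eta d\ge c\,\delta^2\quad\text{on }M^*.
\end{equation}
On $A\setminus E$ this follows from the definition of $E$. On $L$ it holds
because $\xi\eta d=\max\{\xi,\eta\}d^2$, and $\max\{\xi,\eta\}$ is bounded
below there.

Let $q\in M^*$. By \eqref{theta} and \eqref{low} we have
$\|\theta\|\le o(1)d(q)$ on the ball of radius $d(q)/2$ about $\Pi(q)$.
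Therefore $\|D\theta\|=o(1)$ on the concentric ball of radius $d(q)/4$. These
bounds are uniform in $q$. Let $q'\in M^*$ with $d(q')\le d(q)$. If
$\|\Pi(q)-\Pi(q')\|\le d(q)/4$ we use the bound on $D\theta$, and otherwise the
bound on $\theta$ at both points. In either case \eqref{lip} gives
$$
\|\theta(\Pi(q))-\theta(\Pi(q'))\|\le o(1)\,\|\phi(q)-\phi(q')\|.
$$
Thus $\Phi$ is an injective immersion on $M^*$. As $M\setminus E=L\cup M^*$, we
conclude that $\tilde\phi$ is an immersion on $\overline M$.

The only pairs of points $q,q'\in M\setminus E$ that are left have
$d(q)<8\delta$ and $q'\in A\setminus E$. Then $q$ lies in a disc
$D=\{|t|\le8\delta\}$ about a point of $Z$, and $\partial D\subset M^*$. The
holomorphic map $\tilde\phi-\phi$ is $o(\delta)$ on the boundary of
$\psi^{-1}(D)$, and hence inside. By Lemma \ref{push} it follows that
$\|\Phi(q)-\phi(q)\|=o(\delta)$. On the other hand $d(q')>10\delta$, so
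\eqref{lip} gives
$$
C\|\phi(q')-\phi(q)\|\ge d(q')-d(q)\ge d(q')/5.
$$
Both $\Phi(q)-\phi(q)$ and $\Phi(q')-\phi(q')$ are $o(1)d(q')$. Therefore
$\Phi(q)\ne\Phi(q')$, and $\tilde\phi$ embeds $\overline M$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We show that a generic grid satisfies the three conditions.

\begin{lemma}\label{field}
Let $a_0\in M$. For every sufficiently large $k$ there is a neighbourhood $U$
of $a_0$ such that Condition 1 holds for all distinct $a_1,\dots,a_k\in U$.
\end{lemma}

\begin{proof}
The tangent bundle of $S$ is trivial, and $M$ is the only relatively compact
component of $S\setminus\partial M$. By the Runge theorem of Behnke and Stein,
we can approximate $-z\,\partial/\partial z$ on $\partial M$ by a meromorphic
vector field $v_0$ on $S$ whose only possible pole is $a_0$. We take $v_0$ to
point strictly inwards.

Let $k$ be at least the order of the pole, and let $\rho\in\OO(S)$ vanish only
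at $a_0$, and simply there. If the $a_i$ are distinct and close to $a_0$, then
$$
v=v_0\,\rho^k\prod_{i=1}^k(\rho-\rho(a_i))^{-1}
$$
is close to $v_0$ on $\partial M$. Near $\overline M$ it has at most simple
poles, located at the $a_i$.
\end{proof}

The gain exceeds the loss because of the following lemma.

\begin{lemma}\label{density}
Let $F\in\OO(M)$ be nonconstant, and let $w\ge1$ be a measurable function with
$\int_Mw^3\,dA<\infty$. For almost every $c$ such that $F^{-1}(c)$ is finite,
and every closed subset $A$ of $M$ that misses $F^{-1}(c)$, we have
$$
|\{p\in A;\ |F(p)-c|<s\,w(p)\}|=o(s^2)\quad\text{as }s\to0.
$$
\end{lemma}

\begin{proof}
For rational $r<1$ near $1$, let $\nu_r$ be the image under $F$ of the measure
$w^3dA$ on $M\setminus M_r$. This is a finite measure carried by the open set
$F(M\setminus M_r)$. By the Lebesgue differentiation theorem,
$\nu_r(c+\triangle_s)=o(s^2)$ for almost every $c$ outside that set. Every $c$
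with a finite fibre is outside it for some $r$. Since $|F-c|$ is bounded below
on $A\cap M_r$, we get for almost every such $c$ that
$$
\int_{A\cap\{|F-c|<s\}}w^3\,dA=s^2\epsilon(s),
$$
where $\epsilon$ is bounded on $(0,\infty)$ and tends to $0$ with $s$.
Splitting $A$ into the sets $\{2^j\le w<2^{j+1}\}$, we bound the area in the
lemma by
$$
\sum_{j\ge0}8^{-j}(2^{j+1}s)^2\,\epsilon(2^{j+1}s)
=4s^2\sum_{j\ge0}2^{-j}\epsilon(2^{j+1}s)=o(s^2). \qedhere
$$
\end{proof}

The proof of the next lemma is modelled on the classical proof that a
separately rational function is rational.

\begin{lemma}\label{residue}
Assume that $f$ and $g$ are algebraically independent, and let $\Pi=\phi$.
Given $n,m\ge1$, put $l=2n+1$, $D=lm+1$ and $N=(n+1)D$, and let $k\ge m+N$.
There is a null set in $\CC^k$ such that Condition 2 holds for every grid with
$(c_1,\dots,c_k)$ outside this set, $\#f^{-1}(c_i)\le n$ for all $i$, and
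$\#g^{-1}(b_j)\le m$ for all $j$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of polynomials of degree less than $D$ in $x$ and
at most $n$ in $y$, and let $P_1,\dots,P_N$ be a basis. The functions
$P_i\circ\phi$ are linearly independent, so $\det(P_i(\phi(p_j)))$ is a nonzero
holomorphic function of $(p_1,\dots,p_N)\in M^N$. The image of its zero set
under $f\times\dots\times f$ is a null set. Hence for almost every
$(c_1,\dots,c_k)$ we have:

\smallskip
$(*)$ No nonzero $P\in\mathcal P$ vanishes at $N$ points of $\phi(M)$ that lie
over $N$ different $c_i$.
\smallskip

Assume that $(*)$ holds and Condition 2 fails. Then the residues satisfy a
nontrivial linear relation, with coefficients $\alpha_p$, $p\in Z$. Put
$$
\rho_i(y)=\sum_{f(p)=c_i}\frac{\alpha_p}{g(p)-y},\qquad
\sigma_j(x)=\sum_{g(p)=b_j}\frac{\alpha_p}{x-f(p)}.
$$
The relation says that $\rho_i(b_j)=\sigma_j(c_i)$ for all $i,j$. Since $\phi$
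is injective, the poles within each sum are distinct, so these functions do not
all vanish identically. A nonzero $\rho_i$ has fewer than $n$ zeros in $\CC$,
and a nonzero $\sigma_j$ has fewer than $m$. It follows that some $\sigma_j$ is
nonzero, and then that at least $k-m\geq N$ of the $\rho_i$ are nonzero.

Consider the equations
$$
P(x,b_j)\,\sigma_j(x)=Q(x,b_j),\qquad j=1,\dots,l,
$$
for $P,Q\in\mathcal P$. After clearing denominators, they impose at most
$l(D+m)$ linear conditions on $2N=(l+1)D$ unknowns. As $D>lm$, there is a
nonzero solution. Here $P\ne0$, since otherwise $Q$ would vanish for $l>n$
values of $y$.

For each $i$, the rational function $P(c_i,y)\rho_i(y)-Q(c_i,y)$ has a
numerator of degree at most $2n$ and vanishes at the $2n+1$ points $b_j$. So it
is zero, and $P(c_i,\cdot)$ vanishes at the poles of $\rho_i$. This contradicts
$(*)$.
\end{proof}

Algebraic curves need a preliminary perturbation.

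\begin{lemma}\label{algebraic}
If $f$ is nonconstant and $f,g$ are algebraically dependent, then $\phi$ is a
uniform limit of injective holomorphic immersions $(f,g_\epsilon)$ such that
$f,g_\epsilon$ are algebraically independent and almost every fibre of
$g_\epsilon$ is finite.
\end{lemma}

\begin{proof}
Let $P$ be an irreducible polynomial with $P(f,g)=0$. Lifting $\phi$, we may
regard $M$ as a domain in the compact normalization $R$ of the curve $P=0$.
Then $f$ and $g$ are meromorphic on $R$.

Let $\Sigma\subset\CC$ be a finite set containing the finite critical values of
$f$, and the zeros of the discriminant and of the leading coefficient of $P$ as
a polynomial in $y$. Let $\sigma(x)$ be the spherical distance from $x$ to
$\Sigma\cup\{\infty\}$. By Puiseux expansion there are $c>0$ and an integer
$K\ge2$ such that distinct roots of $P(x,\cdot)$ differ by at least
$c\,\sigma(x)^K$.

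The frontier of $M$ in $R$ is compact and nowhere dense, and so is its image
under $f$. Choose a closed disc $D\subset\CC$, with centre $x_0$, that misses
this image and $\Sigma$. Then $M\cap f^{-1}(D)$ is compact. Put
$$
r(x)=(x-x_0)^{-K(\#\Sigma+1)}\prod_{e\in\Sigma}(x-e)^K.
$$
Choose a nonconstant $u\in\OO(S)$ such that $\gamma=u\cdot r(f)$ is holomorphic
on $M$. The functions $u$ and $e^u$ are algebraically independent. Replacing
$u$ by $ue^u$ if necessary, we may therefore assume that $u$ is transcendental
over $\CC(f)$. We have $|\gamma|\le C\sigma(f)^K$ on $M$. Moreover $\gamma$ has
finite Dirichlet integral, since $f$ has bounded valence and $u$ is smooth on
$\overline M$.

Let $g_\epsilon=g+\epsilon\gamma$ with $\epsilon\ne0$ small. This function is
transcendental over $\CC(f)$. By the choice of $K$ it separates the points of
each fibre of $f$, and $dg_\epsilon=dg\ne0$ at the critical points of $f$.
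Finally, $g$ is constant or has bounded valence, and $\gamma$ is bounded. So
$g_\epsilon$ has finite Dirichlet integral on each set $\{|g_\epsilon|<T\}$. By
the area formula, almost all its fibres are finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A locally uniform limit of approximable maps is approximable. By Lemma
\ref{algebraic} we may therefore assume that $f$ and $g$ are algebraically
independent. Take $\Pi=\phi$, and choose $n,m\ge1$ such that
$$
Y_f=\{c;\ 1\le\#f^{-1}(c)\le n\},\qquad Y_g=\{b;\ \#g^{-1}(b)\le m\}
$$
have positive area. Choose $a_0\in M$ such that every neighbourhood of $a_0$
meets $f^{-1}(Y_f)$ in a set of positive area. Let $l=2n+1$, let $k$ be large
enough for Lemmas \ref{field} and \ref{residue}, and let $U$ be given by Lemma
\ref{field}.

Critical values are countable, $\phi(M)$ is a null set in $\CC^2$, and
preimages of null sets under $f$ are null. Hence almost every point of
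$$
(U\cap f^{-1}(Y_f))^k\times Y_g^{\,l}
$$
is a grid, and it satisfies Conditions 1 and 2.

As $|y|^{-3/2}$ is locally integrable on $\CC$, Fubini's theorem shows that
$w=1+|g-b|^{-1/2}$ lies in $L^3(M)$ for almost every $b$. By Lemma
\ref{density} and Fubini's theorem again, almost every $(c,b)\in Y_f\times Y_g$
has the following property: for all sufficiently thin collars $A$,
$$
\big|A\cap\{|f-c|<s(1+|g-b|^{-1/2})\}\big|=o(s^2).
$$
(The pairs with this property form a Borel set.) The same is true with the
roles of $(f,c)$ and $(g,b)$ exchanged. With $s=1/\lambda$, the sets belonging
to the pairs $(c_i,b_j)$ cover $A\cap\{\Lambda>\lambda\}$. So almost every one
of our grids also satisfies Condition 3, and Theorem \ref{general} applies.
\end{proof}

\section{Proofs of Theorems \ref{area}, \ref{bounded} and \ref{exposed}}

\begin{proof}[Proof of Theorem \ref{area}]
By Fubini's theorem there are two different directions, in each of which the
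lines meeting $\phi(M)$ in a nonempty finite set have positive area. After a
linear change of coordinates, Theorem \ref{main} applies.

Finite Euclidean area implies finite Fubini--Study area. By Crofton's formula,
the latter implies that almost every line meets $\phi(M)$ in a finite set. The
lines that do meet $\phi(M)$ contain a nonempty open set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
(i) Put $F=P\circ\phi$. Choose $n$ such that the fibres of $F$ have between $1$
and $n$ points over a set of positive area. As in the proof of Theorem
\ref{main}, we find points $a_1,\dots,a_k$ that satisfy Condition 1, such that
the $c_i=F(a_i)$ are distinct regular values with at most $n$ preimages, and
the conclusion of Lemma \ref{density} holds for each $c_i$ with $w=1$.

Choose a linear function $\ell$ such that $G=\ell\circ\phi$ is nonconstant and
injective on each $F^{-1}(c_i)$. Choose distinct $b_1,\dots,b_n$ at distance at
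least $1$ from $G(M)$. Since $P$ is Lipschitz on the compact set $X$, the
estimate \eqref{lip} holds. Since $\eta\ge1$ on $M$, we have
$\Lambda\le\max\{1,1/\xi\}$, which gives Condition 3.

A linear relation among the residues would give functions $\rho_i$, as in the
proof of Lemma \ref{residue}, that vanish at all the $n$ points $b_j$. So the
relation is trivial, and Condition 2 holds. Now apply Theorem \ref{general}.

For the other cases, note that a fibre of $P\circ\phi$ over a point outside
$P(V)$ is compact, and hence finite if $P\circ\phi$ is nonconstant. In case
(ii), take for $P$ a coordinate that is nonconstant on $\phi(M)$. Then $P(V)$
has zero area, and (i) applies.

It also follows that (i) applies to any $P$ that vanishes somewhere on
$\phi(M)$ but nowhere on $V$. Indeed, $P\circ\phi$ is then nonconstant, and it
takes all small values. This proves (iii).

In case (iv), choose a point of $X\setminus V$. Near this point $X$ is a smooth
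complex curve. A small transverse disc meets $X$ only at its centre, and so
defines a divisor in a neighbourhood of $X$. The complement of a polynomially
convex compact set in $\CC^2$ has trivial first homology group \cite{F1}. By
Alexander duality, $\check H^2(X,\mathbb Z)=0$. As $X$ has a basis of Stein
neighbourhoods, the divisor is the zero divisor of a function $P$ holomorphic
near $X$. This $P$ vanishes at a point of $\phi(M)$ and nowhere on $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exposed}]
Let $U'\Subset U$ be a smaller neighbourhood of the given point. The complement
of $\partial M\setminus U'$ in $S$ has no relatively compact component. By
Runge's theorem there is a holomorphic vector field on $S$ that points strictly
into $M$ along $\partial M\setminus U'$. Its trajectories can leave $\overline
M$ only through $U'$. So for small $s>0$ its flow $\psi_s$ maps $\overline M$
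biholomorphically onto a compact subset of $M\cup U$.

Write this set as $K_1\cup K_2$, with compact sets $K_1\subset M$ and
$K_2\subset U$. By hypothesis the compact set $K_3=K_2\cap f^{-1}(f(K_1))$ lies
in $M$. Choose $r<1$ with $K_1\cup K_3\subset M_r$. By Runge's theorem we can
approximate $g$ near $M_r$ by some $\tilde g\in\OO(S)$, so closely that
$(f,\tilde g)$ embeds $M_r$.

Since $f$ is injective on $U$, two distinct points of $K_1\cup K_2$ with the
same image under $f$ both lie in $K_1\cup K_3$. Also $df\ne0$ on $K_2$. Hence
$(f,\tilde g)\circ\psi_s$ embeds $\overline M$. Letting $s\to0$ and $r\to1$, and
improving the approximation of $g$, we see that $\phi$ is approximable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} A.~Alarc\'on and F.~Forstneri\v c, \emph{Embedded complex curves
in the affine plane}, arXiv:2301.10304.

\bibitem{BN} S.~R.~Bell and R.~Narasimhan, \emph{Proper holomorphic mappings of
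complex spaces}, Several Complex Variables VI, Encyclopaedia Math. Sci.
\textbf{69}, Springer, 1990, 1--38.

\bibitem{CF} M.~\v Cerne and F.~Forstneri\v c, \emph{Embedding some bordered
Riemann surfaces in the affine plane}, Math. Res. Lett. \textbf{9} (2002),
683--696.

\bibitem{F1} F.~Forstneri\v c, \emph{Complements of Runge domains and
holomorphic hulls}, Michigan Math. J. \textbf{41} (1994), 297--308.

\bibitem{F2} F.~Forstneri\v c, \emph{Noncritical holomorphic functions on Stein
manifolds}, Acta Math. \textbf{191} (2003), 143--189.

\bibitem{FW} F.~Forstneri\v c and E.~F.~Wold, \emph{Bordered Riemann surfaces
in $\CC^2$}, J. Math. Pures Appl. \textbf{91} (2009), 100--114.

\bibitem{FW2} F.~Forstneri\v c and E.~F.~Wold, \emph{Embeddings of infinitely
connected planar domains into $\CC^2$}, Anal. PDE \textbf{6} (2013), 499--514.

\bibitem{KPT} J.~Kahn, K.~M.~Pilgrim and D.~P.~Thurston, \emph{Conformal
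surface embeddings and extremal length}, arXiv:1507.05294.

\bibitem{RW} S.~Rohde and C.~Wong, \emph{Half-plane capacity and conformal
radius}, Proc. Amer. Math. Soc. \textbf{142} (2014), 931--938.

\bibitem{SS} M.~Schiffer and D.~C.~Spencer, \emph{Functionals of Finite Riemann
Surfaces}, Princeton University Press, 1954.

\bibitem{W} E.~F.~Wold, \emph{Embedding Riemann surfaces properly into
$\CC^2$}, Internat. J. Math. \textbf{17} (2006), 963--974.

\end{thebibliography}

\end{document}
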